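\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=.8cm,label=\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
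\newcommand{\Zl}{\Z_{(p)}}
\newcommand{\bs}{\backslash}
\newcommand{\uE}{\underline{E}}

\title{Chromatic Kummer congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a prime and $G$ a group with a finite classifying space for proper actions. Patchkoria showed that the orbifold Euler characteristics of the centralizers of commuting $n$-tuples of $p$-power order add up to a $p$-integral number $\chi_n(G)$. We strengthen this to a family of Kummer type congruences modulo higher powers of $p$, whose exponents depend only on the degrees of representations of the finite $p$-subgroups. Every exponent is optimal, and we characterize the sequences $(\chi_n(G))_{n\geq1}$ that occur. We also determine all linear congruences that hold, for every $G$, among the orbifold Euler characteristics of the normalizers of abelian $p$-subgroups.
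\end{abstract}

\section{Introduction}

Let $G$ be a discrete group with a \emph{finite $\uE G$}, by which we mean that its classifying space for proper actions has a model with finitely many orbits of cells. The orbifold Euler characteristic $\chi_{\orb}(G)$ is then a rational number whose denominator reflects the torsion of $G$. For many arithmetic groups \cite{Hard} and for mapping class groups \cite{HZ} it is expressed by zeta values, so that congruences for Euler characteristics have arithmetic content.

Fix a prime $p$. The classical result of this kind is the Brown-Quillen congruence \cite[Theorem IX.14.2]{Brown}. It says that
\[\chi_\infty(G):=\sum_{(E)}(-1)^{r(E)}p^{\binom{r(E)}2}\chi_{\orb}(N(E))\]
lies in $\Zl$. Here $(E)$ ranges over the conjugacy classes of elementary abelian $p$-subgroups, $r(E)$ is the rank and $N(E)$ is the normalizer. Patchkoria \cite[Theorem A]{Pat} found a congruence at each finite height $n\geq1$. Writing $G_{n,p}$ for the set of commuting $n$-tuples of elements of $p$-power order and $C$ for the centralizer, he proved for virtually torsion-free $G$ that
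\begin{equation}\label{eq:pat}
\chi_n(G):=\sum_{[g_1,\dots,g_n]\in G\bs G_{n,p}}\chi_{\orb}(C\langle g_1,\dots,g_n\rangle)\equiv0\mod\Zl ,
\end{equation}
and he showed that $\chi_n(G)$ converges $p$-adically to $\chi_\infty(G)$. L\"uck, Patchkoria and Schwede \cite{LPS} related such sums to the Morava $K$-theory of $BG$. Heuts and Patchkoria \cite[Theorem 1.1]{HP} identified $\chi_n(G)$ with an Euler characteristic in Morava $E$-theory, and obtained \eqref{eq:pat} without assuming that $G$ is virtually torsion-free.

All of these congruences have modulus $\Zl$. For higher powers of $p$, the only general statement we know comes from the estimate in \cite[Remark 5.3]{Pat}: one has $\chi_n(G)\equiv\chi_\infty(G)$ modulo $p^{n-N}\Zl$, where $p^N$ is the largest order of a finite $p$-subgroup. In this paper we find sharp moduli and prove that the resulting list of congruences is complete.

Say that $G$ has \emph{level at most $e$}, for an integer $e\geq0$, if every finite $p$-subgroup of $G$ has a faithful complex representation whose irreducible constituents have dimension at most $p^e$. Level $0$ means that the finite $p$-subgroups are abelian. The level is always at most $N/2$, and it is at most $\log_pm$ for subgroups of $GL_m(\CC)$. For a sequence $(a_n)_{n\geq1}$ and $k\geq0$, put
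\[\Delta^ka_n=\sum_{i=0}^k(-1)^ip^{\binom i2}\binom ki_p\,a_{n+k-i},\qquad
\kappa_e(n,k)=\sum_{i=0}^{k-1}\max(0,\,n+i-1-e),\]
where $\binom ki_p$ is the Gaussian binomial coefficient. Thus $\Delta^0a_n=a_n$, $\Delta^1a_n=a_{n+1}-a_n$ and $\Delta^2a_n=a_{n+2}-(p+1)a_{n+1}+pa_n$. Our first result resembles Kummer's congruences for the higher differences of Bernoulli numbers.

\begin{theoremA}\label{thmA}
Let $G$ be a group with a finite $\uE G$ and of level at most $e$. Then for all $n\geq1$ and $k\geq0$,
\[\Delta^k\chi_n(G)\equiv0\mod p^{\kappa_e(n,k)}\Zl .\]
In particular,
\[\chi_n(G)\equiv\chi_\infty(G)\mod p^{\max(0,\,n-1-e)}\Zl .\]
\end{theoremA}

The case $k=0$ is \eqref{eq:pat}. The proof is an induction which lets a finite $p$-group act on the projective space of an irreducible representation. Our second result shows that the sequence $(\chi_n(G))$ is subject to no further constraint, apart from being polynomial in $p^n$.

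\begin{theoremA}\label{thmB}
Let $e\geq0$.
\begin{enumerate}
\item A sequence $(a_n)_{n\geq1}$ of rational numbers equals $(\chi_n(G))_{n\geq1}$ for some group $G$ with a finite $\uE G$ and of level at most $e$ if and only if $\Delta^ka_1\in p^{\kappa_e(1,k)}\Zl$ for all $k\geq0$ and $\Delta^ka_1=0$ for all large $k$. The group can be chosen virtually torsion-free.
\item For all $n\geq1$ and $k\geq0$ there is a finite $p$-group $K$ of level at most $e$ such that $\Delta^k\chi_n(K)$ has $p$-adic valuation exactly $\kappa_e(n,k)$.
\end{enumerate}
\end{theoremA}

By \cite[Lemma 4.1]{Pat}, each congruence above can be put in the form
\begin{equation}\label{eq:weight}
\sum_{(A)}w(A)\,\chi_{\orb}(N(A))\equiv0\mod\Zl ,
\end{equation}
where $(A)$ ranges over the conjugacy classes of finite abelian $p$-subgroups and the weight $w(A)\in\Q$ depends only on the isomorphism type of $A$. For \eqref{eq:pat}, the weight is the number $|\Sur(\Z_p^n,A)|$ of surjections from $\Z_p^n$ to $A$. Our third result finds all weights that work for every $G$.

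\begin{theoremA}\label{thmC}
For a rational valued function $w$ on the isomorphism classes of finite abelian $p$-groups, the following are equivalent.
\begin{enumerate}
\item The congruence \eqref{eq:weight} holds for every virtually torsion-free group $G$ with a finite $\uE G$.
\item On each finite set of isomorphism classes, $w$ agrees with a $\Zl$-linear combination of functions $A\mapsto|\Sur(\Pi,A)|$, where the $\Pi$ are infinite finitely generated $\Z_p$-modules.
\end{enumerate}
\end{theoremA}

The implication from ii) to i) is a routine extension of \eqref{eq:pat}, and for finite groups it follows from Yoshida's theorem \cite{Yos}. The content of Theorem \ref{thmC} is the converse. Like Theorem \ref{thmB}, it rests on two families of $p$-groups: iterated wreath products, which handle large heights, and subgroups of products of Heisenberg groups, which handle the remaining ones.

\begin{remark*}
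Several ingredients come from earlier work. For finite groups, the number of commuting $n$-tuples is a finite sum of exponentials in $n$ by \cite{HKR}; see also \cite{TG,LS}. Yanovski \cite{Yan} studied the $\ell$-adic behaviour of Morava-Euler characteristics as the height varies, for primes $\ell\mid p-1$. Our use of projective spaces is a form of the splitting principle, as in \cite{HKR} and in Symonds' approach to Brauer induction \cite{Sym}. The idea of lowering a valuation by a wreath product is taken from Carmeli, Schlank and Yanovski \cite{CSY}.
\end{remark*}

\subsection*{Application}
Suppose that the finite subgroups of $G$ embed in $GL_m(\Q)$ with $m\geq p-1$. This covers $GL_m(\Z)$, and also $Sp_{2u}(\Z)$ and the mapping class group $\Gamma_u$ of genus $u$, with $m=2u$. Then Theorem \ref{thmA} applies with $e=\lfloor\log_p\frac m{p-1}\rfloor$, whereas $N$ can grow linearly in $m$. For instance, if $p=2$ and $G=GL_{1024}(\Z)$, the modulus for $\chi_n(G)-\chi_\infty(G)$ improves from $2^{n-2047}$ to $2^{n-11}$. We discuss this in Section \ref{sec:app}, together with a divisibility for Morava $K$-theory Euler characteristics.

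\section{Preliminaries}

For a finite proper $G$-CW complex $X$ we set
\[\chi^G_{\orb}(X)=\sum_{G\sigma}\frac{(-1)^{n_\sigma}}{|G_\sigma|}.\]
The sum is over the orbits of cells, $n_\sigma$ is the dimension of $\sigma$, and $G_\sigma$ is its stabilizer, which fixes $\sigma$ pointwise. This number is a $G$-homotopy invariant \cite[Section 6.6]{Luck}, and $\chi_{\orb}(G)=\chi^G_{\orb}(\uE G)$ agrees with Wall's Euler characteristic when $G$ is virtually torsion-free \cite[Proposition IX.7.3]{Brown}. A group with a finite $\uE G$ has finitely many conjugacy classes of finite subgroups $A$. For each of them, $\uE G^A$ is a finite model for both $\uE N(A)$ and $\uE C(A)$ \cite[Corollary 2.2]{Pat}, and so $\chi_{\orb}(C(A))=[N(A):C(A)]\,\chi_{\orb}(N(A))$.

A \emph{module} will mean a finitely generated $\Z_p$-module $\Pi$, and its \emph{rank} $r(\Pi)$ is the minimal number of generators. Homomorphisms out of a module are assumed to be continuous. We write $\nu_p$ for the $p$-adic valuation.

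Let $M=\Q[x_1,x_2,\dots]$. We evaluate a polynomial $F\in M$ at a module $\Pi$ by the rule
\[x_k(\Pi)=p^{-k}\,|\Pi/p^k\Pi|,\]
and write $F(0)$ for its constant term. For a finite abelian $p$-group $A\cong\prod_i\Z/p^{k_i}$ with $k_i\geq1$, put
\[x_A=\prod_ix_{k_i},\qquad s_A=\sum_{D\leq A}\mu(D,A)\,|D|\,x_D,\]
where $\mu$ is the M\"obius function of the subgroup lattice. Then $x_A(\Pi)=|\Hom(\Pi,A)|/|A|$, and M\"obius inversion gives $s_A(\Pi)=|\Sur(\Pi,A)|$. The $x_A$ are the monomials of $M$. By triangularity, the $s_A$ also form a basis of $M$.

\begin{lemma}\label{lem:vanish}
If $F\in M$ vanishes at all modules of rank less than $r$, then $F$ is a linear combination of the $s_Q$ with $r(Q)\geq r$. In particular, a polynomial is determined by its values at modules.
\end{lemma}

\begin{proof}
Write $F=\sum c_As_A$. If $A$ had minimal order among the groups with $r(A)<r$ and $c_A\neq0$, then $F(A)=c_A|\mathrm{Aut}(A)|$ would be nonzero.
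\end{proof}

\begin{defn}
For a group $G$ with a finite $\uE G$, let
\[P_G=\sum_{(A)}\chi_{\orb}(N(A))\,s_A\in M,\]
where $(A)$ ranges over the conjugacy classes of finite abelian $p$-subgroups.
\end{defn}

Since $N(A)/C(A)$ acts freely on $\Sur(\Pi,A)$, we have
\[P_G(\Pi)=\sum_{[\varphi]\in G\bs\Hom(\Pi,G)}\chi_{\orb}(C(\varphi(\Pi))).\]
For $F\in M$, write $\bar F=F(t,t^2,t^3,\dots)\in\Q[t]$, so that $F(\Z_p^n)=\bar F(p^{n-1})$. By \cite{Hall}, $\mu(1,A)$ equals $(-1)^{r}p^{\binom r2}$ if $A$ is elementary abelian of rank $r$, and vanishes otherwise. Therefore
\begin{equation}\label{eq:special}
\chi_n(G)=\bar P_G(p^{n-1}),\qquad\chi_\infty(G)=\bar P_G(0).
\end{equation}

For a finite group $H$ we get $P_H(\Pi)=|\Hom(\Pi,H)|/|H|$. Hence $P_{H\times H'}=P_HP_{H'}$, and $P_A=x_A$ for an abelian $p$-group $A$. If $K$ is a finite $p$-group with maximal abelian subgroups $A_1,\dots,A_s$, then inclusion-exclusion gives
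\begin{equation}\label{eq:inclexcl}
P_K=\sum_{\emptyset\neq J\subseteq\{1,\dots,s\}}\frac{(-1)^{|J|-1}}{[K:A_J]}\,x_{A_J},\qquad A_J=\bigcap_{j\in J}A_j .
\end{equation}
Every $A_J$ contains the centre of $K$.

The next identity is a polynomial version of \cite[Proposition 3.1]{Pat}.

\begin{prop}\label{prop:cells}
For a finite proper $G$-CW complex $X$, one has
\[\sum_{G\sigma}(-1)^{n_\sigma}P_{G_\sigma}=\sum_{(A)}\chi^{N(A)}_{\orb}(X^A)\,s_A .\]
For $X=\uE G$, the right hand side is $P_G$.
\end{prop}

\begin{proof}
Each side is the sum of $(-1)^{n_\sigma}s_A/|N(A)\cap G_\sigma|$ over the $G$-orbits of pairs $(\sigma,A)$, where $A$ is an abelian $p$-subgroup of $G_\sigma$.
\end{proof}

Let $L_e\subseteq M$ be the $\Zl$-span of the $P_K$, where $K$ is a finite $p$-group of level at most $e$. These groups are closed under subgroups and direct products. In particular $L_e$ is a ring, and so is $L=\bigcup_eL_e$. Note that $L_0=\Zl[x_1,x_2,\dots]$.

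\begin{lemma}\label{lem:sylow}
If $G$ has a finite $\uE G$ and level at most $e$, then $P_G\in L_e$. Every element of $L$ takes $p$-integral values at all infinite modules.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:cells} we may assume that $G$ is finite. We use a standard Burnside ring argument, which goes back to \cite{Dress}. Let $Y$ be the set of cosets of a Sylow $p$-subgroup. For a $p$-subgroup $A$ we have $|Y^A|\equiv|Y|\not\equiv0$ modulo $p$. Let $j$ range over the values of $|Y^A|$, and write
\[1-\prod_j(1-y/j)=\sum_{i\geq1}q_iy^i\in\Zl[y].\]
Then $\sum_iq_i|Y^A|^i=1$ for every $A$, whence
\[P_G=\sum_{i\geq1}q_i\sum_{(A)}\frac{|Y^A|^i}{|N(A)|}\,s_A .\]
The inner sum lies in $L_e$ by Proposition \ref{prop:cells} for the $G$-set $Y^i$, whose stabilizers are $p$-groups.

An infinite module has the form $\Z_p\times B$. For a finite $p$-group $K$, Burnside's lemma shows that $P_K(\Z_p\times B)=|K\bs\Hom(B,K)|$, which is an integer.
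\end{proof}

\section{Projective spaces and the proof of Theorem \ref{thmA}}

The main step is a bound for the denominators of $P_G$. Put
\[O_e=\Zl[\,x_1/p^e,\;x_2/p^e,\;\dots\,]\subseteq M.\]
Let $V$ be a complex representation of a finite $p$-group $K$. The projective space $\PP(V)$ is a finite $K$-CW complex \cite{Ill}. For an abelian subgroup $A$, the fixed set $\PP(V)^A$ is the disjoint union of the projective spaces of the $A$-isotypic components, so its Euler characteristic is $\dim V$. Proposition \ref{prop:cells} for $X=\PP(V)$ therefore reads
\begin{equation}\label{eq:proj}
\dim V\cdot P_K=\sum_{K\sigma}(-1)^{n_\sigma}P_{K_\sigma},
\end{equation}
and each $K_\sigma$ preserves a line in $V$.

Each use of \eqref{eq:proj} introduces a denominator $\dim V$. The following invariant limits the number of uses: let $d(K)$ be the largest rank of a central subgroup of $K$ which meets $[K,K]$ trivially.

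\begin{prop}\label{prop:denom}
If $K$ is a finite $p$-group of level at most $e$, then $P_K\in p^{e\,d(K)}O_e$. In particular, $L_e\subseteq O_e$.
\end{prop}

\begin{proof}
We use induction on $|K|$. If $K$ is abelian, then $P_K=x_K$ is a monomial of degree $d(K)$, and the claim holds.

Otherwise $[K,K]$ contains a central element $z$ of order $p$. By the assumption on the level, there is an irreducible representation $V$ with $\dim V\leq p^e$ on which $z$ acts by a scalar different from $1$. Consider a stabilizer $K_\sigma$ in \eqref{eq:proj}. It contains the centre of $K$, which acts on $V$ by scalars. It also has a one-dimensional representation which is nontrivial on $z$. Hence $z\notin[K_\sigma,K_\sigma]$, and in particular $K_\sigma\neq K$.

Choose a central subgroup $Z\leq K$ of rank $d(K)$ with $Z\cap[K,K]=1$. Then $Z\times\langle z\rangle$ is central in $K_\sigma$. It meets $[K,K]$ in $\langle z\rangle$, so it meets $[K_\sigma,K_\sigma]$ trivially. Thus $d(K_\sigma)\geq d(K)+1$, and by induction $P_{K_\sigma}\in p^{e\,d(K)+e}O_e$. Since $\dim V$ divides $p^e$, the claim follows from \eqref{eq:proj}.
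\end{proof}

To turn this into congruences, define for any integer $e$, possibly negative,
\[I_e=\{f\in\Zl[t/p^e]\;:\;f(p^m)\in\Zl\text{ for all }m\geq0\}.\]
Lemma \ref{lem:sylow} and Proposition \ref{prop:denom} show that for $e\geq0$ the image $\bar L_e$ of $L_e$ in $\Q[t]$ satisfies
\begin{equation}\label{eq:LinI}
\bar L_e\subseteq I_e .
\end{equation}
We describe $I_e$ using a Newton basis, of the kind familiar from the theory of integer-valued polynomials \cite{Bha}.

\begin{lemma}\label{lem:newton}
Let $e\in\Z$, $f\in\Q[t]$ and $a_n=f(p^{n-1})$. Then $f\in I_e$ if and only if $\Delta^ka_1\in p^{\kappa_e(1,k)}\Zl$ for all $k\geq0$. In that case $\Delta^ka_n\in p^{\kappa_e(n,k)}\Zl$ for all $n\geq1$ and $k\geq0$.
\end{lemma}

\begin{proof}
Consider the polynomials
\[b_k=\prod_{i=0}^{k-1}\frac{t-p^i}{p^{\min(i,e)}}\in\Z[t/p^e].\]
The value $b_k(p^m)$ is zero for $0\leq m<k$ and is an integer for $m\geq k$, so $b_k\in I_e$. Moreover $\nu_p(b_k(p^k))=\kappa_e(1,k)$.

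Write $f=\sum c_kb_k$. We claim that $f\in I_e$ forces all $c_k$ to be $p$-integral. Put $e^+=\max(e,0)$. For $k<e^+$ the number $b_k(p^k)$ is a unit of $\Zl$, so evaluating successively at $1,p,\dots,p^{e^+-1}$ shows that these $c_k$ are $p$-integral. For $k\geq e^+$, the reduction of $b_k$ modulo $p$ is a polynomial of degree exactly $k-e^+$ in the variable $t/p^e$. These reductions are linearly independent, and $\sum_{k\geq e^+}c_kb_k\in\Zl[t/p^e]$, so the remaining $c_k$ are $p$-integral too. Thus the $b_k$ form a basis of $I_e$.

By Gauss' binomial theorem, $\Delta^k=(S-1)(S-p)\cdots(S-p^{k-1})$, where $(Sa)_n=a_{n+1}$. So the linear form $f\mapsto\Delta^ka_1$ kills the polynomials of degree less than $k$. It involves only the values $f(1),\dots,f(p^k)$, so it also kills $b_j$ for $j>k$. We obtain
\begin{equation}\label{eq:coeff}
\Delta^ka_1=c_k\,b_k(p^k),
\end{equation}
which proves the equivalence. For the last assertion, apply it to $f(p^{n-1}t)\in I_{e-n+1}$ and use $\kappa_{e-n+1}(1,k)=\kappa_e(n,k)$.
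\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{lem:sylow} and \eqref{eq:LinI} we have $\bar P_G\in I_e$. The first congruence now follows from \eqref{eq:special} and Lemma \ref{lem:newton}. The case $k=1$ gives $\chi_m(G)\equiv\chi_n(G)$ modulo $p^{\max(0,n-1-e)}\Zl$ for all $m\geq n$, and we let $m$ tend to infinity.
\end{proof}

\begin{rem}
Theorem \ref{thmA} also holds with $e$ replaced by the largest rank $r$ of an elementary abelian $p$-subgroup. By the proof of Lemma \ref{lem:sylow}, it is enough to check that $\bar P_K\in\Z[t/p^r]$ for finite $p$-subgroups $K$. Counting the conjugacy classes of commuting $(n-1)$-tuples according to the subgroup they generate gives
\[\bar P_K=\sum_{(A)}\frac{t^{c}\prod_{i<j}(t-p^i)}{[N(A):C(A)]},\qquad\text{where }j=r(A),\quad p^{c+j}=|A|.\]
The $p$-group $N(A)/C(A)$ acts freely on $\Sur(\Z_p^j,A)$, so its order divides $p^{cj+\binom j2}$. Each summand is therefore an integer multiple of $(t/p^j)^c\prod_{i<j}(t/p^i-1)$. We do not claim that this variant is optimal.
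\end{rem}

\section{Wreath products and Heisenberg groups}

For the converse results we have to exhibit many elements of $L_e$. The two propositions of this section do this for the two summands in a decomposition $F=(1-h^m)F+h^mF$.

Let $Z_k\leq\CC^\times$ be the group of $p^k$-th roots of unity. Define $W_0=Z_1$ and $W_e=W_{e-1}\wr\Z/p$. We regard $W_e$ as a group of monomial matrices in $GL_{p^e}(\CC)$. Its level is at most $e$, and its subgroup of scalar matrices is $Z_1$. Put $f_e=\bar P_{W_e}$.

\begin{lemma}\label{lem:wreath}
We have $f_e(0)=0$, the coefficient of $t$ in $f_e$ is $(-p)^{-e}$, and $\nu_p(f_e(p^m))=m-e$ for all $m\geq e$.
\end{lemma}

\begin{proof}
For a finite $p$-group $K$ and $n\geq1$ we claim that
\[|\Hom(\Z_p^n,K\wr\Z/p)|=|\Hom(\Z_p^n,K)|^p+(p^n-1)\,|K|^{p-1}\,|\Hom(\Z_p^n,K)|.\]
The first term counts the lifts of the zero map to $\Z/p$. To count the lifts of a nonzero map, choose a basis of $\Z_p^n$ whose first element goes to the generator $\tau$ and whose other elements go to zero. An element of $K^p\tau$ is conjugate under $K^p$ to $(g,1,\dots,1)\tau$, where $g$ is the product of its coordinates in cyclic order, and its centralizer in $K^p$ is isomorphic to $C_K(g)$. Each $g\in K$ arises $|K|^{p-1}$ times. Since $\sum_g|\Hom(\Z_p^{n-1},C_K(g))|=|\Hom(\Z_p^n,K)|$, the claim follows.

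Dividing by $p|K|^p$ gives
\[f_0=t,\qquad f_e=\frac{f_{e-1}}p\,\big(f_{e-1}^{\,p-1}+pt-1\big).\]
All three assertions follow by induction on $e$. For the last one, note that the bracket is a unit at $t=p^m$ when $m\geq e$.
\end{proof}

In particular $\chi_n(W_e)-\chi_\infty(W_e)$ has valuation $n-1-e$ for $n>e$. Using $W_{n-1}$ when $n\leq e$, we see that the second congruence of Theorem \ref{thmA} is optimal for all $n$ and $e$.

\begin{prop}\label{prop:high}
Let $e\geq1$ and $F\in O_e$. Then there is $h\in L_{e-1}$ with $h(0)=0$ such that $(1-h^m)F\in L_e$ for all $m\geq1$.
\end{prop}

\begin{proof}
Let $y_l=x_l/p^{e-1}$ denote the generators of $O_{e-1}$. We first compute with the groups $K_k=Z_kW_e\leq GL_{p^e}(\CC)$ for $k\geq1$.

Apply \eqref{eq:proj} to $K=K_k$ and $V=\CC^{p^e}$. A stabilizer $K_\sigma$ acts faithfully and reducibly on $V$. The degrees of its irreducible representations are powers of $p$, so its level is at most $e-1$. The scalars $Z_1$ act faithfully on an invariant line, so $d(K_\sigma)\geq1$. Proposition \ref{prop:denom} gives $P_{K_\sigma}\in p^{e-1}O_{e-1}$, and therefore $pP_{K_k}\in O_{e-1}$.

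Next consider \eqref{eq:inclexcl} for $K_k$. Each $A_J$ contains $Z_k$, so each monomial of $P_{K_k}$ involves some $x_l$ with $l\geq k$, and $x_{A_J}=x_k$ exactly when $A_J=Z_k$. The map $A\mapsto Z_kA$ identifies the poset of abelian subgroups of $W_e$ containing $Z_1$ with the poset of abelian subgroups of $K_k$ containing $Z_k$, and it preserves indices. Hence the coefficient of $x_k$ in $P_{K_k}$ equals that of $x_1$ in $P_{W_e}$, which is $(-p)^{-e}$ by Lemma \ref{lem:wreath}. We can thus write
\begin{equation}\label{eq:triangular}
P_{K_k}=\frac{y_k}p\,g_k+\sum_{l>k}\frac{y_l}p\,g_{k,l},\qquad g_k,\,g_{k,l}\in O_{e-1},\quad g_k(0)=(-1)^e,
\end{equation}
with a finite sum. For large $k$ the group $K_k$ has exponent $p^k$, and then the sum can be taken to be empty.

Let $U_e=\{u\in L_e:u(0)=1\}$, and form localizations inside the fraction field of $M$. We show by induction on $e\geq1$ that $O_e$ is contained in the ring $R=U_{e-1}^{-1}L_e$. We have $O_{e-1}\subseteq U_{e-1}^{-1}L_{e-1}\subseteq R$, by induction if $e>1$ and because $O_0=L_0$ if $e=1$. So there is $u\in U_{e-1}$ with $ug_k\in L_{e-1}$. Then $(-1)^eug_k\in U_{e-1}$, and hence $g_k$ is a unit of $R$. Since $P_{K_k}\in L_e$, formula \eqref{eq:triangular} gives $y_k/p\in R$ for all large $k$, and then for all $k$ by descending induction. These elements generate $O_e$.

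It follows that $uF\in L_e$ for some $u\in U_{e-1}$. Put $h=1-u$ and multiply by $1+h+\dots+h^{m-1}$.
\end{proof}

\begin{prop}\label{prop:low}
Let $e\geq1$, and let $h\in O_{e-1}$ satisfy $h(0)=0$. If $F$ is a rational linear combination of polynomials $s_Q$ with $r(Q)\geq e(e+1)$, then $h^mF\in L_e$ for all large $m$.
\end{prop}

\begin{proof}
Fix a primitive $p$-th root of unity $\zeta$. Let $H_k$ be the Heisenberg group of triples $(u,v,z)\in\FF_p^e\times\FF_p^e\times Z_k$, with multiplication
\[(u,v,z)(u',v',z')=(u+u',\,v+v',\,zz'\zeta^{u\cdot v'}).\]
These two elements commute if and only if $u\cdot v'=u'\cdot v$. The group $H_k$ acts faithfully on the functions $\psi\colon\FF_p^e\to\CC$ by $((u,v,z)\psi)(w)=z\zeta^{v\cdot w}\psi(w+u)$, so its level is at most $e$.

Let $r(Q)\geq e(e+1)$, and choose a surjection $\pi=(\pi_0,\dots,\pi_e)\colon Q\to(\FF_p^e)^{e+1}$. Any monomial of degree $(e+1)b$ can be written as $x_Z$ with $Z=\prod Z_{k_{ij}}$, where $0\leq i\leq e$ and $1\leq j\leq b$. Let $K$ be the subgroup of $Q\times\prod_{i,j}H_{k_{ij}}$ consisting of the elements $(q,(u_{ij},v_{ij},z_{ij}))$ with
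\[u_{ij}=\pi_i(q)\ \text{ for all }i,j,\qquad v_{0j}+\dots+v_{ej}=0\ \text{ for all }j.\]
It has level at most $e$, and the projection $K\to Q$ is surjective with kernel of order $|Z|p^{be^2}$. We view the $\pi_i$ and the $v_{ij}$ as homomorphisms on $K$. The common kernel of the $v_{ij}$ is a copy of $Q\times Z$.

We claim that every abelian subgroup $A\leq K$ which surjects onto $Q$ lies in this copy of $Q\times Z$. Suppose that $g\in A$ has $\pi_i(g)=0$. Since $g$ commutes with elements on which $\pi_i$ takes any prescribed value, we get $v_{ij}(g)=0$ for all $j$. If $\pi_i(g)=0$ for all but at most one $i$, then the relations $\sum_iv_{ij}=0$ show that every $v_{ij}(g)$ vanishes. Elements of this kind generate $A$, because $\pi$ is surjective on $A$. This proves the claim.

Consequently, each surjection from a module $\Pi$ to $Q$ has exactly $|\Hom(\Pi,Z)|$ lifts to $K$. Writing $K_D$ for the preimage of $D\leq Q$, we get by M\"obius inversion
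\[\sum_{D\leq Q}\mu(D,Q)\,|\Hom(\Pi,K_D)|=|\Sur(\Pi,Q)|\cdot|\Hom(\Pi,Z)|.\]
After division by $|Z|p^{be^2}$ this becomes
\[p^{-be^2}s_Q\,x_Z=\sum_{D\leq Q}\mu(D,Q)\,|D|\,P_{K_D}\in L_e .\]
Since $(e-1)(e+1)b=be^2-b$, we conclude that $s_Qy\in p^bL_e$ for every monomial $y$ of degree $(e+1)b$ in the variables $y_l=x_l/p^{e-1}$.

Now $h^m$ is a $\Zl$-linear combination of monomials of degree at least $m$ in the $y_l$. Removing at most $e$ factors from such a monomial makes its degree divisible by $e+1$, and each removed factor lies in $p^{1-e}L_e$. Hence
\[s_Qh^m\in p^{\lfloor m/(e+1)\rfloor-e^2}L_e .\]
The exponent tends to infinity with $m$, and the proposition follows.
\end{proof}

\section{Realization and the proof of Theorem \ref{thmB}}

We first pass from linear combinations of finite groups to actual groups.

\begin{lemma}\label{lem:realize}
Every element of $L_e$ equals $P_G$ for some virtually torsion-free group $G$ with a finite $\uE G$ and of level at most $e$.
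\end{lemma}

\begin{proof}
Let $G$ and $G'$ be groups with these properties. Then $G\times G'$ has them too, and the model $\uE G\times\uE G'$ gives $P_{G\times G'}=P_GP_{G'}$ by Proposition \ref{prop:cells}.

The free product $G*G'$ also has them. Its finite subgroups are conjugate into the factors, so its level is at most $e$. For the same reason, if $\Lambda\leq G$ and $\Lambda'\leq G'$ are torsion-free normal subgroups of finite index, then the kernel of $G*G'\to G/\Lambda\times G'/\Lambda'$ is torsion-free. A finite model is obtained from the Bass-Serre tree by replacing the vertices with copies of $\uE G$ and $\uE G'$. The edges of the tree form one free orbit, so $P_{G*G'}=P_G+P_{G'}-1$.

The set of realizable polynomials is therefore closed under multiplication and under $(F,F')\mapsto F+F'-1$. The free groups of ranks $2$ and $3$ realize $-1$ and $-2$, so the set contains $2$ and is closed under addition. It contains $P_{\Z/m}=1/m$ for $p\nmid m$. Thus it is a $\Zl$-algebra containing the generators of $L_e$.
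\end{proof}

\begin{theorem}\label{thm:onevar}
For every $e\geq0$ we have $\bar L_e=I_e$.
\end{theorem}

\begin{proof}
Both sides equal $\Zl[t]$ when $e=0$. Let $e\geq1$ and $f\in I_e$. By \eqref{eq:LinI} it remains to show that $f\in\bar L_e$. Proposition \ref{prop:high}, applied to $f(x_1)\in O_e$, provides $h\in L_{e-1}$ with $h(0)=0$ and $(1-\bar h^m)f\in\bar L_e$ for all $m$. We need $\bar h^mf\in\bar L_e$ for some $m$.

Put $r=e(e+1)$. For $Q=(\Z/p)^r$ we have $\bar s_Q=\prod_{i=0}^{r-1}(pt-p^i)$, with simple roots $p^j$ for $-1\leq j\leq r-2$. Let $\ev\colon\Q[t]\to\Q^r$ be evaluation at these roots, and let $\epsilon_{-1},\dots,\epsilon_{r-2}$ be the standard basis of $\Q^r$. The ring $\Lambda=\ev(\bar L_e)$ has the following properties.
\begin{enumerate}
\item It contains $p^c\Zl^r$ for some $c\geq1$. This follows from $\Zl[t]\subseteq\bar L_e$ by Lagrange interpolation.
\item It contains $\Q\epsilon_{-1}$, as we see on multiplying $p^c\epsilon_{-1}$ by powers of $\ev(t)$.
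\item It contains $\epsilon_j$ for $0\leq j<e$. Indeed, let $0\leq j'\leq r-2$ with $j'\neq j$, and put $i=\min(j,j')$. By Lemma \ref{lem:wreath}, one of $f_i(p^j)$ and $f_i(p^{j'})$ is a unit and the other is divisible by $p$. So $f_i-f_i(p^{j'})\in\bar L_e$ vanishes at $p^{j'}$ and is a unit at $p^j$. Take the product over all $j'$ and use ii).
\end{enumerate}
The value of $\bar h^cf$ at $p^j$ is $p$-integral for $j\geq0$. It is divisible by $p^c$ for $j\geq e$, because $\bar h\in I_{e-1}$ has no constant term. By i)--iii) there is $f'\in\bar L_e$ with $\ev(f')=\ev(\bar h^cf)$. In other words,
\[\bar h^cf-f'\in\bar s_Q\,\Q[t].\]
Since $t\in\bar L_e$, Proposition \ref{prop:low} shows that $\bar h^m(\bar h^cf-f')\in\bar L_e$ for large $m$. Hence $\bar h^{m+c}f\in\bar L_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
i) The conditions are necessary by Theorem \ref{thmA}, \eqref{eq:special} and \eqref{eq:coeff}. Conversely, suppose that they hold, and put
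\[f=\sum_k\frac{\Delta^ka_1}{b_k(p^k)}\,b_k\in I_e .\]
A sequence is determined by the numbers $\Delta^ka_1$, so $a_n=f(p^{n-1})$ by \eqref{eq:coeff}. By Theorem \ref{thm:onevar} and Lemma \ref{lem:realize}, $f=\bar P_G$ for a group $G$ of the required kind.

ii) Let $T$ be the set of integers $0\leq i<n+k-1$ such that $i<e$ or $i\geq n-1$, and put
\[f=\prod_{i\in T}\frac{t-p^i}{p^{\min(i,e)}}\in\Z[t/p^e].\]
If $0\leq m<e$, then $m$ either belongs to $T$ or exceeds all its elements, and in both cases $f(p^m)$ is an integer. So $f\in I_e$. As $f$ vanishes at $p^i$ for $n-1\leq i<n+k-1$, the sequence $a_m=f(p^{m-1})$ satisfies $\Delta^ka_n=f(p^{n+k-1})$. This number has valuation $\sum_{i\in T}\max(0,i-e)=\kappa_e(n,k)$. By Theorem \ref{thm:onevar}, $f$ is a $\Zl$-linear combination of polynomials $\bar P_K$ for finite $p$-groups $K$ of level at most $e$. For one of these, $\Delta^k\chi_n(K)$ has valuation at most $\kappa_e(n,k)$, and Theorem \ref{thmA} gives equality.
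\end{proof}

\begin{rem}
If no level is prescribed, the sequences $(\chi_n(G))_{n\geq1}$ are exactly the sequences in $\Zl$ of the form $f(p^{n-1})$ with $f\in\Q[t]$. Indeed, $f(0)$ is then $p$-integral by continuity, so $f\in I_e$ for large $e$. Some invariant of $G$ must therefore enter any strengthening of \eqref{eq:pat} to higher moduli.
\end{rem}

\section{Universal congruences and the proof of Theorem \ref{thmC}}

Let $I\subseteq M$ be the ring of polynomials which are $p$-integral at every infinite module. We have $L\subseteq I$ by Lemma \ref{lem:sylow}, and we will prove equality. The first step uses a product formula for wreath products, of the type studied by Tamanoi \cite{Tam}.

\begin{lemma}\label{lem:modp}
For every $F\in I$ there is $F'\in L$ such that $F'(\Pi)\equiv F(\Pi)$ modulo $p\Zl$ for all infinite modules $\Pi$.
\end{lemma}

\begin{proof}
Write $F[B]=F(\Z_p\times B)$ for a module $B$, so that $x_A[B]=|\Hom(B,A)|$. Let $H$ be a finite group. Apply Burnside's lemma to the action of $H$ on $\Hom(B,H)$, and split each element of $H$ into its $p$-part and its $p'$-part. This gives
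\begin{equation}\label{eq:classes}
|H\bs\Hom(B,H)|=\sum_{[g]}P_{C_H(g)}[B],
\end{equation}
where $[g]$ ranges over the conjugacy classes of elements of order prime to $p$. By Lemma \ref{lem:sylow}, this function of $B$ is given by an element of $L$.

For $F\in\Z[x_1,x_2,\dots]$ consider the power series
\[\Psi_F(B)=\prod_{B'\leq B}\big(1-z^{[B:B']}\big)^{-F[B']}\in1+z\Z[[z]],\]
where $B'$ ranges over the open subgroups. We claim that each coefficient, as a function of $B$, is given by an element of $L$. Since $\Psi_{F+F'}=\Psi_F\Psi_{F'}$ and $1+zL[[z]]$ is a group, it is enough to treat $F=x_A$. Conjugacy classes of homomorphisms $B\to A\wr\Sigma_m$ classify the $(A\times B)$-sets which consist of $m$ free $A$-orbits. A transitive one is determined by its stabilizer, which is the graph of a homomorphism $B'\to A$ with $[B:B']=m$. So the coefficient of $z^m$ in $\Psi_{x_A}(B)$ is the number \eqref{eq:classes} for $H=A\wr\Sigma_m$. This proves the claim.

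Now let $F\in I$. After multiplying by an integer prime to $p$, we may assume that $p^jF\in\Z[x_1,x_2,\dots]$ for some $j\geq0$. Then all the values $F[B']$ are integers, and
\[\Psi_{p^jF}(B)\equiv\prod_{B'\leq B}\big(1-z^{p^j[B:B']}\big)^{-F[B']}\mod p .\]
The coefficient of $z^{p^j}$ on the right is $F[B]$, and on the left it is given by an element of $L$.
\end{proof}

\begin{lemma}\label{lem:interpolate}
For every $F\in I$ and $r\geq2$, there is $F'\in L$ which agrees with $F$ at all modules of rank less than $r$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the set of isomorphism classes of infinite modules of rank less than $r$. Each $x_k$, and hence each polynomial, takes finitely many values on $\mathcal T$. Fix a value $c$ of $F$ on $\mathcal T$, and let $\mathcal T_c\subseteq\mathcal T$ be the subset on which it is taken. We show that the indicator function of $\mathcal T_c$ is the restriction of an element of $L$.

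Choose $j$ so that distinct values of $F$ on $\mathcal T$ are incongruent modulo $p^j$. The polynomial $\binom{F-c-1}{p^j-1}$ lies in $I$. By Lucas' theorem, it is congruent modulo $p$ to $1$ on $\mathcal T_c$ and to $0$ on $\mathcal T\setminus\mathcal T_c$. Lemma \ref{lem:modp} gives $F_1\in L$ with the same property. Put
\[F_2=\prod_b(F_1-b),\qquad F_3=1-\prod_u(1-F_2/u),\]
where $b$ ranges over the values of $F_1$ on $\mathcal T\setminus\mathcal T_c$, and $u$ over the values of $F_2$ on $\mathcal T_c$. The $u$ are units, so $F_3\in L$, and $F_3$ restricts to the indicator function of $\mathcal T_c$.

After subtracting an element of $L$, we may thus assume that $F$ vanishes on $\mathcal T$. It remains to deal with the finite modules $\Pi$ of rank less than $r$. Suppose that $F$ involves only $x_1,\dots,x_l$, with $l\geq1$. If $p^l\Pi\neq0$, then replacing a largest cyclic summand of $\Pi$ by $\Z_p$ changes neither the rank nor $\Pi/p^l\Pi$, and so $F(\Pi)=0$. If $p^l\Pi=0$, then $p^kx_k(\Pi)=|\Pi|$ for all $k\geq l$. Choose $q\in\Q[y]$ with $q(y)=1/y$ for $y=1,p,\dots,p^{lr}$. Then for every $k\geq l$, the polynomial
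\[F'=p^kx_k\cdot q(p^lx_l)\cdot F\]
agrees with $F$ at all modules of rank less than $r$. For large $k$ its coefficients are $p$-integral, so that $F'\in L_0$.
\end{proof}

\begin{theorem}\label{thm:multivar}
We have $L=I$. Thus a polynomial is of the form $P_G$, for a virtually torsion-free group $G$ with a finite $\uE G$, if and only if it is $p$-integral at every infinite module.
\end{theorem}

\begin{proof}
Let $F\in I$. The constant term $F(0)$ is the $p$-adic limit of the values $F(\Z_p^n)$, so it is $p$-integral. Hence $F\in O_e$ for some $e\geq1$. Take $h$ from Proposition \ref{prop:high}, and take $F'$ from Lemma \ref{lem:interpolate} with $r=e(e+1)$. By Lemma \ref{lem:vanish}, Proposition \ref{prop:low} applies to $F-F'$. For large $m$, all three summands of
\[F=(1-h^m)F+h^m(F-F')+h^mF'\]
then lie in $L$. The second assertion follows from Lemmas \ref{lem:sylow} and \ref{lem:realize}.
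\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Assume ii). A given group $G$ has only finitely many isomorphism types of finite subgroups. So the left hand side of \eqref{eq:weight} is a $\Zl$-linear combination of values $P_G(\Pi)$ at infinite modules, and these are $p$-integral.

Assume that ii) fails on a finite set $\mathcal F$ of isomorphism classes. Let $\Lambda\subseteq\Zl^{\mathcal F}$ be the span of the functions $|\Sur(\Pi,-)|$ with $\Pi$ infinite. It is a free $\Zl$-module which does not contain $w|_{\mathcal F}$. By extending a basis of $\Lambda$ to a basis of $\Q^{\mathcal F}$, we find a linear form $(c_A)_{A\in\mathcal F}$ on $\Q^{\mathcal F}$ which is $p$-integral on $\Lambda$ but not on $w|_{\mathcal F}$. Then $\sum c_As_A$ lies in $I$, so it equals some $P_G$ as in Theorem \ref{thm:multivar}. Since the $s_A$ form a basis of $M$, the left hand side of \eqref{eq:weight} for this $G$ is $\sum c_Aw(A)\notin\Zl$. Thus i) fails.
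\end{proof}

\section{An application: Linear groups, mapping class groups and Morava \texorpdfstring{$K$}{K}-theory}\label{sec:app}

To use Theorem \ref{thmA}, one does not need to classify the finite subgroups of $G$. A rational representation which is faithful on them is enough.

\begin{cor}
Let $G$ have a finite $\uE G$, and suppose that its finite $p$-subgroups embed in $GL_m(\Q)$, where $m\geq p-1$. Put $e=\lfloor\log_p\frac m{p-1}\rfloor$. Then $G$ has level at most $e$, and for all $n>e$,
\[\chi_n(G)\equiv\chi_\infty(G)\mod p^{\,n-1-e}\Zl .\]
This modulus is optimal for the class of all such groups.
\end{cor}

\begin{proof}
Let $\psi$ be a nontrivial irreducible constituent of the character of a finite $p$-subgroup of $GL_m(\Q)$. Some element acts in the corresponding representation as a scalar of order $p$, so $\psi$ has at least $p-1$ Galois conjugates. All of them are constituents, whence $(p-1)\psi(1)\leq m$. As $\psi(1)$ is a power of $p$, it is at most $p^e$, and Theorem \ref{thmA} applies. The group $W_e$ embeds in $GL_{(p-1)p^e}(\Z)$ by restriction of scalars, and it attains the modulus by Lemma \ref{lem:wreath}.
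\end{proof}

For a finite group $H$, the Morava $K$-theory Euler characteristic $\chi_{K(n)}(BH)$ equals $|H\bs H_{n,p}|$ by \cite[Theorem B]{HKR}.

\begin{cor}
Let $H$ be a nontrivial finite $p$-group of level at most $e$, for example one whose irreducible characters have degree at most $p^e$. Then $p^{n-e}$ divides $\chi_{K(n)}(BH)$ for all $n>e$. For $H=W_e$, no higher power of $p$ does.
\end{cor}

\begin{proof}
We have $|H\bs H_{n,p}|=\chi_{n+1}(H)$ by Burnside's lemma, and $\chi_\infty(H)=0$ by \eqref{eq:inclexcl}. Now apply Theorem \ref{thmA} and Lemma \ref{lem:wreath}.
\end{proof}

\begin{rem}
Divisibility of $|H\bs H_{n,p}|$ by $p$ for all $n\geq1$ is stated in \cite[Proposition 3.5]{LS}. A restriction on $n$ is needed, however: the dihedral group of order $8$ has five conjugacy classes.
\end{rem}

\begin{example}
Let $p\geq5$ and $G=\Gamma_{(p-1)(p-2)/2}$, the mapping class group examined in \cite[Section 7]{Pat}. As recalled there, $G$ has no element of order $p^2$, and it has one conjugacy class of subgroups $(\Z/p)^2$, whose normalizer has order $6p^2$. A subgroup of order $p^3$ would normalize one of order $p^2$, so there is none, and $G$ has level $0$. We get $\chi_n(G)=c_0+c_1p^n+\frac16p^{2n-2}$ with $c_0,c_1\in\Q$, and therefore
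\[\chi_{n+2}(G)-(p+1)\chi_{n+1}(G)+p\,\chi_n(G)=\frac{(p^2-1)(p-1)}6\,p^{2n-1}.\]
Since $\kappa_0(n,2)=2n-1$, this one group attains the modulus of Theorem \ref{thmA} for $k=2$ at every height.
\end{example}

\end{document}
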